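\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{An SDE with no strong solution, solved by coupling from the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox and Robinson proved that the planar SDE for tangential motion from the origin has no strong solution, although its weak solution is unique in law, is strong Markov, and generates a Brownian filtration. We give a short, self-contained proof of their theorem. A rule for reversing the sign of the noise turns the equation into a recursion that forgets its initial value. This expresses every weak solution as one fixed function of a Brownian motion, which gives existence, uniqueness and the Brownian filtration together. Rotational symmetry then rules out a strong solution.
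\end{abstract}

\maketitle

\section{Introduction}

This note concerns the SDE
\begin{equation}\label{eq:intro}
\D X_t=\frac{1}{|X_t|}\begin{bmatrix}-X^2_t\\ X^1_t\end{bmatrix}\D B_t;\qquad X_0=0,
\end{equation}
in which $X$ takes values in $\RR^2$ and $B$ is a real Brownian motion. Larsson and Ruf \cite{LR} constructed a weak solution. Cox and Robinson \cite{CR} proved that no strong solution exists, and that the weak solution behaves much like that of Tsirelson's equation \cite{T}.

The proof in \cite{CR} imports existence from \cite[Theorem 4.3]{LR}. It obtains the law of the angle and the Brownian filtration from three propositions of \'Emery and Schachermayer \cite{ES}, and the strong Markov property from the theory of Lipschitz SDEs and a lemma that extends it to time zero. We replace these inputs by one construction. Our proof uses only It\^o calculus, L\'evy's characterisation, and the strong Markov property and zero-one law for Brownian motion.

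\subsection{Main result}

We prove the main theorem of \cite{CR} in full. Theorem~\ref{thm:main} gives the precise statement.

\begin{theorem}[Cox and Robinson]\label{thm:intro}
Weak existence and uniqueness in law hold for \eqref{eq:intro}, and strong existence fails. In addition,
\begin{itemize}
\item some Brownian motion has the same natural filtration as $X$;
\item the angle of $X$ at each positive time is uniform and independent of $B$;
\item the past of $X$ is generated by the past of $B$ and any one earlier value of the angle;
\item $X$ has the strong Markov property.
\end{itemize}
\end{theorem}

The family of approximating SDEs in \cite[Section 3]{CR} is the subject of a separate theorem there, and we do not treat it.

\subsection{SDEs with no strong solution in the literature}

Two classical equations explain the two halves of the proof.

\subsubsection{Tanaka's example}
If $(X,B)$ solves $\D X_t=\operatorname{sign}(X_t)\,\D B_t$ from zero, then so does $(-X,B)$. Uniqueness of the joint law therefore prevents $X$ from being a function of $B$. We use this familiar argument with rotations in place of the change of sign.

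\subsubsection{Tsirelson's example}
In Tsirelson's equation \cite{T}, the noise determines the steps of a walk on a circle, indexed by the negative integers, but says nothing about its position. Yano and Yor \cite{YY} survey this phenomenon. The angle of a solution of \eqref{eq:intro}, sampled at the times $2^n$, is a walk of the same kind.

\subsection{Brownian filtrations and circular Brownian motion}

The closest earlier argument is that of \'Emery and Schachermayer \cite{ES}. They show that Brownian motion on a circle, indexed by $\RR$, generates a Brownian filtration after a deterministic time-change. Arnaudon \cite{A} extends this to compact manifolds. The idea of restarting a reference motion on each of a sequence of intervals, and coupling the given process to it, comes from \cite{ES}. We use that idea with the classical reflection coupling \cite{LiRo}. The simplification has two sources.

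First, we do not need the coupling to be likely to succeed. If the reference motion makes half a turn, it has met its mirror images from \emph{all} starting points. This event depends on the reference motion alone, and it has the same positive probability on every interval $[2^n,2^{n+1}]$. We can therefore work in the original time scale, with no estimate of a coupling time and no chopped Brownian motions. Recovering a process from such events is the method of Rosenblatt \cite{R} and of Propp and Wilson's coupling from the past \cite{PW}; see \cite[Section 2.1]{BL}. Reflecting many starting points against one path is also a known device; see \cite[Section 2]{LA}.

Second, the resulting recursion can be solved without a solution of \eqref{eq:intro} in hand, so it proves existence and uniqueness in law as well. This reverses the order of \cite{CR,ES}, where uniqueness is deduced from the uniformity and independence of the angle, which are proved by Fourier coefficients and martingale convergence. Here those two properties follow from uniqueness by symmetry.

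\subsection{Application to a control problem}

Equation \eqref{eq:intro} describes an optimal strategy in the control problem of \cite{CR2}. In \cite[Section 4.1]{CR}, this strategy is transferred to a prescribed Brownian filtration by an isomorphism of filtered spaces and martingale representation. Our construction writes down the control directly.

\subsection{Organisation of the article}

Section~\ref{sec:main} contains the whole proof. We describe all weak solutions in Section~\ref{sec:weak} and deduce the theorem in Section~\ref{sec:strong}. Section~\ref{sec:control} gives the control.

We identify $\RR^2$ with $\CC$ and write $\TT$ for the unit circle. The natural filtration of a process $Y$, completed by the null sets, is $\FF^Y=(\cF^Y_t)_{t\ge0}$. It is right-continuous when $Y$ is a Brownian motion, and hence, by \ref{S1} below, when $Y$ is a solution. In both cases it is therefore the usual augmentation.

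\section{An SDE with no strong solution}\label{sec:main}

In complex notation, \eqref{eq:intro} reads
\begin{equation}\label{eq:sde}
\D X_t=i\,\frac{X_t}{|X_t|}\,\D B_t;\qquad X_0=0.
\end{equation}
At the origin we give the coefficient an arbitrary value in $\TT$. Requiring instead that $X$ spend no time at the origin leads to the same solutions, by Lemma~\ref{lem:polar}.

A \emph{weak solution} is a pair $(X,B)$ satisfying \eqref{eq:sde}, where $B$ is a Brownian motion for some filtration $\FF=(\cF_t)_{t\ge0}$ satisfying the usual conditions, and $X$ is continuous and $\FF$-adapted. It is \emph{strong} if $X$ is $\FF^B$-adapted. The \emph{angle process} is $\theta_t=\arg X_t\in\RR/2\pi\ZZ$, for $t>0$.

\begin{theorem}\label{thm:main}
The SDE \eqref{eq:sde} has a weak solution, the law of $(X,B)$ is unique, and no solution is strong. Every weak solution has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
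\item\label{S1} $\FF^X=\FF^W$ for a real Brownian motion $W$. In particular, $\cF^X_{0+}$ is trivial.
\item\label{S2} For each $s>0$, the angle $\theta_s$ is uniform and independent of $\cF^B_\infty$. It is also independent of the sigma-algebra generated by all increments of $\theta$.
\item\label{S3} $\cF^X_t=\cF^B_t\vee\sigma(\theta_s)$ whenever $0<s\le t$.
\item\label{S4} $X$ is a time-homogeneous strong Markov process with respect to $\FF$, and hence with respect to $\FF^X$.
\end{enumerate}
\end{theorem}

\subsection{Properties of weak solutions}\label{sec:weak}

For a Brownian motion $B$ and $0<s\le t$, put
\[
E_{s,t}(B)=\exp\Big(i\int_s^t r^{-1/2}\,\D B_r\Big).
\]
Integration by parts defines this path by path, as a continuous function of the increments of $B$ on $[s,t]$. Note that $E_{r,s}E_{s,t}=E_{r,t}$. We begin with the polar form of the equation, as in \cite[Section 2.1]{CR}.

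\begin{lemma}\label{lem:polar}
Let $B$ be an $\FF$-Brownian motion, and let $X$ be continuous and adapted with $X_0=0$. Then $(X,B)$ solves \eqref{eq:sde} if and only if $X_t=\sqrt t\,U_t$ for $t>0$, where $U$ is $\TT$-valued and
\begin{equation}\label{eq:polar}
U_t=U_s\,E_{s,t}(B),\qquad 0<s\le t.
\end{equation}
In that case, $B$ is $\FF^X$-adapted.
\end{lemma}

\begin{proof}
For a solution, It\^o's formula gives $\D|X_t|^2=2\operatorname{Re}(\overline{X_t}\,\D X_t)+\D t=\D t$, so $|X_t|=\sqrt t$. On $[s,\infty)$, the SDE is then the linear equation $\D X_t=it^{-1/2}X_t\,\D B_t$. Its unique solution is the stochastic exponential $X_t=X_s\sqrt{t/s}\,E_{s,t}(B)$, and this is \eqref{eq:polar}.

Conversely, a process of the stated form solves the linear equation, so $X_t-X_s=\int_s^t iU_r\,\D B_r$. Letting $s\downarrow0$ gives \eqref{eq:sde}. Finally, $B_t=-i\int_0^t\overline{U_r}\,\D X_r$ is $\cF^X_t$-measurable.
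\end{proof}

Now let $W$ be any Brownian motion. For $n\in\ZZ$, set $t_n=2^n$ and $I_n=[t_n,t_{n+1}]$, and define the reference motion $V^n_t=E_{t_n,t}(W)$ for $t\in I_n$. We look for a process $U$ that, on each $I_n$, moves in the opposite direction to $V^n$ until the two meet, and follows $V^n$ afterwards. That is, for $t\in I_n$,
\begin{equation}\label{eq:mirror}
U_t=\begin{cases}U_{t_n}\overline{V^n_t},& t\le\tau_n,\\ V^n_t,& t\ge\tau_n,\end{cases}
\end{equation}
where, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:tau}
\tau_n=\inf\{t\in I_n\colon (V^n_t)^2=U_{t_n}\}.
\end{equation}
The two cases of \eqref{eq:mirror} agree at $t=\tau_n$. Given $W$ and $U_{t_n}$, these formulas determine $U$ on $I_n$, so they form a recursion in $n$.

\begin{lemma}\label{lem:past}
For almost every path of $W$, exactly one function $U\colon(0,\infty)\to\TT$ satisfies \eqref{eq:mirror} and \eqref{eq:tau} for all $n\in\ZZ$. It is continuous, and $U_t$ is a fixed Borel function of $(W_r)_{r\le t}$.
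\end{lemma}

\begin{proof}
Call $n$ a \emph{reset} if $\int_{I_n}r^{-1/2}\,\D W_r\ge\pi$. These integrals are independent $N(0,\log2)$ variables, so almost surely there are arbitrarily negative resets. If $n$ is a reset, then $(V^n)^2$ visits every point of $\TT$ during $I_n$. Hence $\tau_n\le t_{n+1}$ and $U_{t_{n+1}}=V^n_{t_{n+1}}$, whatever the value of $U_{t_n}$. Any two solutions of the recursion that are defined on $[t_n,\infty)$ therefore agree on $[t_{n+1},\infty)$. This proves uniqueness.

For existence, let $U^m$ be the solution on $[t_m,\infty)$ with $U^m_{t_m}=1$. By the above, for each $\varepsilon>0$, the restriction of $U^m$ to $[\varepsilon,\infty)$ is the same for all sufficiently negative $m$. So $U=\lim_{m\to-\infty}U^m$ exists and solves the recursion. It inherits continuity and measurability from the $U^m$.
\end{proof}

With this $U$ and its times $\tau_n$, define
\begin{equation}\label{eq:H}
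H_t=\begin{cases}-1,& t\le\tau_n,\\ +1,& t>\tau_n,\end{cases}\qquad t\in(t_n,t_{n+1}],
\end{equation}
and set
\[
\Psi(W)=(X,B),\qquad X_0=0,\quad X_t=\sqrt t\,U_t,\quad B_t=\int_0^tH_r\,\D W_r.
\]
Since $H$ is a step function away from zero, the integral is a limit of finite sums of increments of $W$. Thus $\Psi$ is a fixed Borel map on paths.

\begin{proposition}\label{prop:rep}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any Brownian motion $W$, the pair $\Psi(W)$ is a weak solution of \eqref{eq:sde} in the filtration $\FF^W$.
\item Every weak solution $(X,B)$ equals $\Psi(W)$ for an $\FF$-Brownian motion $W$ with $\FF^W=\FF^X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The process $H$ is predictable and $|H|=1$, so $B$ is a Brownian motion by L\'evy's characterisation. From $\D B=H\,\D W$ and \eqref{eq:tau} we get, for $t\in I_n$,
\begin{equation}\label{eq:key}
E_{t_n,t}(B)=\begin{cases}\overline{V^n_t},& t\le\tau_n,\\ V^n_t/(V^n_{\tau_n})^{2}=V^n_t/U_{t_n},& t\ge\tau_n.\end{cases}
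\end{equation}
So \eqref{eq:mirror} says exactly that $U_t=U_{t_n}E_{t_n,t}(B)$ on $I_n$. As this holds for every $n$, we have \eqref{eq:polar}, and Lemma~\ref{lem:polar} applies.

(ii) Take $U$ from Lemma~\ref{lem:polar} and define the stopping times
\[
\tau_n=\inf\{t\in I_n\colon E_{t_n,t}(-B)^2=U_{t_n}\}.
\]
Define $H$ from them by \eqref{eq:H}, and put $W_t=\int_0^tH_r\,\D B_r$. Then $W$ is an $\FF$-Brownian motion and $\D B=H\,\D W$. On $I_n$, the processes $W$ and $-B$ have the same increments up to time $\tau_n$, so \eqref{eq:tau} holds. Hence \eqref{eq:key} holds again, and together with \eqref{eq:polar} it gives \eqref{eq:mirror}.

By the uniqueness in Lemma~\ref{lem:past}, $(X,B)=\Psi(W)$, and so $X$ is $\FF^W$-adapted. In the other direction, $U$ and $B$ are $\FF^X$-adapted by Lemma~\ref{lem:polar}, and therefore so are $H$ and $W$.
\end{proof}

\subsection{Non-existence of strong solutions}\label{sec:strong}

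\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:rep}(i) gives weak existence. By part (ii), the law of any weak solution $(X,B)$ is the image of Wiener measure under $\Psi$, so it is unique. Part (ii) and Blumenthal's zero-one law also give \ref{S1}.

For each $\zeta\in\TT$, Lemma~\ref{lem:polar} shows that $(\zeta X,B)$ is another weak solution. Hence $(\zeta U_s,B)$ and $(U_s,B)$ have the same law. Averaging over uniform $\zeta$ gives, for bounded Borel functions $f$ and $g$,
\[
\EE[f(U_s)g(B)]=\int_\TT\EE[f(\zeta U_s)g(B)]\,\D\zeta=\Big(\int_\TT f(\zeta)\,\D\zeta\Big)\EE[g(B)].
\]
So $U_s=e^{i\theta_s}$ is uniform and independent of $B$. By \eqref{eq:polar}, the increments of $\theta$ are functions of $B$, and \ref{S2} follows. A uniform variable that is independent of $B$ cannot be $\cF^B_\infty$-measurable, so no solution is strong.

For \ref{S3}, Lemma~\ref{lem:polar} gives $\cF^B_t\vee\sigma(\theta_s)\subseteq\cF^X_t$. The reverse inclusion holds because $U_r=U_sE_{s,r}(B)$ for $s\le r\le t$, and $U_r=U_s/E_{r,s}(B)$ for $0<r\le s$.

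It remains to prove \ref{S4}. Let $P_0$ be the law of $X$. For $x\ne0$, let $P_x$ be the law of the solution started from $x$, namely
\[
Y^x_t(B)=\sqrt{|x|^2+t}\;\frac{x}{|x|}\exp\Big(i\int_0^t(|x|^2+r)^{-1/2}\,\D B_r\Big),\qquad t\ge0.
\]
By integration by parts, this is jointly continuous in $x$ and the path $B$. Let $T$ be a finite $\FF$-stopping time. On $\{T>0\}$ we have $T=|X_T|^2$, so \eqref{eq:polar} gives
\[
X_{T+\cdot}=Y^{X_T}(B_{T+\cdot}-B_T),
\]
and $B_{T+\cdot}-B_T$ is a Brownian motion independent of $\cF_T$. On $\{T=0\}$, the sigma-algebras $\cF_T$ and $\cF_0$ coincide, and $X_{T+\cdot}=X$ is a function of the $\FF$-Brownian motion $W$, which is independent of $\cF_0$. On both events, the conditional law of $X_{T+\cdot}$ given $\cF_T$ is $P_{X_T}$.
\end{proof}

\section{Application to a problem of stochastic control}\label{sec:control}

In the strong form of the problem in \cite{CR2}, the Brownian motion is prescribed, and the controller chooses a martingale in its filtration with unit rate of quadratic variation. The following is the construction required in \cite[Section 4.1]{CR} to match the weak value at the origin.

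\begin{corollary}
Given any real Brownian motion $W$, define $U$ by Lemma~\ref{lem:past} and $H$ by \eqref{eq:H}. Then $\nu=iHU$ is $\FF^W$-predictable, $|\nu|=1$, and $X_t=\int_0^t\nu_r\,\D W_r$ has the law of the weak solution of \eqref{eq:sde}. It leaves the open disc of radius $\eta$ at time $\eta^2$, and for Borel $f\ge0$ its cost up to that time is
\[
\int_0^{\eta^2}f(|X_t|)\,\D t=2\int_0^\eta r f(r)\,\D r.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:rep}(i), the solution $\Psi(W)$ satisfies $\D X=iU\,\D B=iHU\,\D W$ and $|X_t|=\sqrt t$. Substitute $t=r^2$ in the integral.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~Arnaudon. Appendice \`a l'expos\'e pr\'ec\'edent: La filtration naturelle du mouvement brownien index\'e par $\RR$ dans une vari\'et\'e compacte. In \emph{S\'eminaire de Probabilit\'es XXXIII}, pages 304--314. Springer, 1999.

\bibitem{BL} J.~Brossard and C.~Leuridan. Cha\^ines de Markov constructives index\'ees par $\ZZ$. \emph{Ann. Probab.}, 35:715--731, 2007.

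\bibitem{CR2} A.~M.~G. Cox and B.~A. Robinson. Optimal control of martingales in a radially symmetric environment. \emph{Stochastic Process. Appl.}, 159:149--198, 2023.

\bibitem{CR} A.~M.~G. Cox and B.~A. Robinson. SDEs with no strong solution arising from a problem of stochastic control. \emph{Electron. J. Probab.}, 28:1--24, 2023. arXiv:2205.02519.

\bibitem{ES} M.~\'Emery and W.~Schachermayer. A remark on Tsirelson's stochastic differential equation. In \emph{S\'eminaire de Probabilit\'es XXXIII}, pages 291--303. Springer, 1999.

\bibitem{LR} M.~Larsson and J.~Ruf. Relative arbitrage: sharp time horizons and motion by curvature. \emph{Math. Finance}, 31:885--906, 2021.

\bibitem{LA} C.~T. Li and V.~Anantharam. Pairwise near-maximal grand coupling of Brownian motions. arXiv:1912.06956, 2019.

\bibitem{LiRo} T.~Lindvall and L.~C.~G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14:860--872, 1986.

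\bibitem{PW} J.~G. Propp and D.~B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 9:223--252, 1996.

\bibitem{R} M.~Rosenblatt. Stationary processes as shifts of functions of independent random variables. \emph{J. Math. Mech.}, 8:665--681, 1959.

\bibitem{T} B.~S. Tsirelson. An example of a stochastic differential equation that has no strong solution. \emph{Teor. Verojatnost. i Primenen.}, 20:427--430, 1975.

\bibitem{YY} K.~Yano and M.~Yor. Around Tsirelson's equation, or: The evolution process may not explain everything. \emph{Probab. Surv.}, 12:1--12, 2015.

\end{thebibliography}

\end{document}
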